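\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PH}{\mathcal{P}_H}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Quadratic second order BSDEs]{Second Order BSDEs with Quadratic Growth: Continuous Generators, Unbounded Data and the Threshold for Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study second order backward stochastic differential equations (2BSDEs) with quadratic generators and unbounded Borel terminal values. We prove existence under a single exponential moment, with no Lipschitz, monotonicity or convexity assumption. For locally Lipschitz generators we prove uniqueness under a doubly exponential moment, and we find its exact critical order. Below that order, uniqueness fails even for a classical BSDE with a deterministic generator. The results are applied to robust utility maximization.
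\end{abstract}
\maketitle

\section{Introduction}
\noindent Let $W$ be a Brownian motion. Pardoux and Peng \cite{PP} solved the backward stochastic differential equation (BSDE)
\begin{equation}\label{bsde0}
Y_t=\xi+\int_t^1f_s(Y_s,Z_s)ds-\int_t^1Z_sdW_s,\quad 0\le t\le1,
\end{equation}
for Lipschitz $f$. Kobylanski \cite{KO} treated bounded $\xi$ and generators of quadratic growth, $|f|\le\alpha+\beta|y|+\frac\gamma2|z|^2$. Briand and Hu \cite{BH1} showed that a solution exists as soon as $e^{\gamma e^\beta|\xi|}$ is integrable.

Uniqueness for unbounded $\xi$ is less well understood. It is known for convex or concave generators (Briand and Hu \cite{BH2}, Delbaen et al.\ \cite{DHR}) and under extended convexity conditions which allow perturbations of lower order (Fan et al.\ \cite{FHT1,FHT2}, Wang et al.\ \cite{WZF}). It is also known for regular functionals of a forward diffusion (Briand and Richou \cite{BR}). For general unbounded $\xi$, these results do not cover the usual local Lipschitz condition $|\partial_zf|\le C+\kappa|z|$.

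Second order BSDEs (2BSDEs) go back to Cheridito et al.\ \cite{CSTV}. In the formulation of Soner et al.\ \cite{STZ1,STZ2}, the equation contains a non-decreasing process $K$, subject to a minimum condition, and holds under every measure of a non-dominated class $\PH$. For Lipschitz generators, Possama\"i et al.\ \cite{PTZ} removed the regularity assumptions in $\omega$; see also \cite{RTY,PRS}. Possama\"i \cite{PO} and Popier and Zhou \cite{PoZ} replaced the Lipschitz condition in $y$ by monotonicity.

Quadratic 2BSDEs were introduced by Possama\"i and Zhou \cite{PZ}. Lin \cite{LIN} proved wellposedness when the generator is Lipschitz in $y$, locally Lipschitz in $z$ and uniformly continuous in $\omega$, and $\xi$ is a quasi-surely uniform limit of bounded uniformly continuous functions. In the related $G$-framework, Hu et al.\ \cite{HLS} treated bounded data. Hu et al.\ \cite{HTW} treated convex or concave generators and data with exponential moments of all orders. Quadratic 2BSDEs are also studied in the thesis of Sheng \cite{SH}. We have not been able to consult it; to our knowledge it treats unbounded data under a concavity assumption.

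We extend the theorem of \cite{LIN} to data that are unbounded and only measurable in $\omega$. Put $\Xi=|\xi|+\int_0^1\alpha_tdt$.
\begin{itemize}
\item \emph{Existence} (Theorem \ref{exist}). A solution exists if $\sup_{\PP\in\PH}\EE^\PP[e^{\gamma e^\beta\Xi}]<\infty$, which is the condition of Briand and Hu. Apart from quadratic growth, the generator only has to satisfy a uniform continuity condition. The associated BSDEs need not have unique solutions.
\item \emph{Uniqueness} (Theorems \ref{rep} and \ref{main}). Under the Lipschitz conditions of \cite{LIN}, the 2BSDE is well posed if $\sup_{\PP\in\PH}\EE^\PP[\exp(e^{\lambda e^\beta\Xi})]<\infty$ for some $\lambda>\gamma+2\kappa$. No convexity is needed.
\item \emph{Sharpness} (Theorem \ref{counter}). For each $\lambda<\gamma+2\kappa$, uniqueness can fail for \eqref{bsde0} with a deterministic generator $f(z)$. In particular, exponential moments of all orders do not suffice.
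\end{itemize}
To our knowledge the last two results are new even for classical BSDEs. We leave open the case $\lambda=\gamma+2\kappa$. The uniqueness theorems for convex generators quoted above need less integrability and are not contained in ours.

Several tools are borrowed. The localization is that of Briand and Hu \cite{BH1}, and the stability argument is Kobylanski's. The value process and its regularization follow Soner et al.\ \cite{STZ1}, with measurable selection as in \cite{NVH,NN,PTZ}. Exponential submartingales are used as in Barrieu and El Karoui \cite{BEK}, and entropy bounds were used for convex generators in \cite{DHR}. The positive results rest on two further ideas. For uniqueness, we compare the entropy of the linearizing measure up to level $n$ with the probability of reaching that level. For existence, strict comparison is not available, and we obtain the minimum condition by choosing a new measure each time the current one ceases to be nearly optimal.

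Section 2 fixes the framework. Section 3 contains the representation theorem and the counterexample. Section 4 constructs the solution, and Section 5 applies the results to robust utility maximization.

\section{Preliminaries}
\subsection{The class of probability measures}
Let $\Omega$ be the space of continuous paths $[0,1]\to\R^d$ starting at $0$. Let $B$ be the canonical process, $\mathcal F$ its raw filtration and $\mathcal F^+$ the right limit of $\mathcal F$. On a second copy of $\Omega$, let $P$ be the Wiener measure, $W$ the canonical process and $(\mathcal W_t)$ its augmented filtration. We write $E$ and $E_\tau$ for expectation and conditional expectation under $P$.

Fix sets $\mathbf D_t$ of positive definite matrices, with Borel graph. A \emph{control} is a progressively measurable process $a$ on the Wiener space such that, for some integer $m$ depending on $a$,
\begin{equation}\label{control}
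a_t\in\mathbf D_t\quad\text{and}\quad m^{-1}I\le a_t\le mI,\qquad dt\times P\text{-a.e.}
\end{equation}
The set $\mathcal A$ of controls is assumed non-empty. Put
$$X^a=\int_0^\cdot a_s^{1/2}dW_s,\qquad \PP^a=P\circ(X^a)^{-1},\qquad \PH=\{\PP^a:a\in\mathcal A\}.$$
This is the class used in \cite{LIN}, written in strong formulation (see Lemma 8.1 in \cite{STZ3}). Let $\hat a$ be a positive definite, $\mathcal F$-progressively measurable version of $d\langle B\rangle_t/dt$ valid under all $\PP\in\PH$. Since $\hat a(X^a)=a$, the processes $X^a$ and $W$ generate the same augmented filtration. Every statement under $\PP^a$ can therefore be read on the Wiener space by composing with $X^a$.

A set is \emph{polar} if it is null for all $\PP\in\PH$, and ``q.s.'' means outside a polar set. As usual with Borel data, the filtration has to be enlarged. Let $\mathcal F^u_t$ be the universal completion of $\mathcal F_t$, let $\mathcal N$ be the class of polar sets, and put
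$$\mathcal G_t=\bigcap_{s>t}(\mathcal F^u_{s\wedge1}\vee\mathcal N),\qquad \PH(t^+,\PP)=\{\PP'\in\PH:\PP'=\PP\text{ on }\mathcal F_t^+\}.$$
If $\PP'\in\PH(t^+,\PP)$, then $\PP'=\PP$ on $\mathcal G_t$. Indeed, each set of $\mathcal G_t$ differs from a set of $\mathcal F^+_t$ by a $(\PP+\PP')$-null set.

\subsection{The nonlinear generator}
In \cite{STZ2,LIN} the generator is $\hat F_t(y,z)=F_t(y,z,\hat a_t)$, where $F$ is the conjugate of a Hamiltonian $H$ and has domain $\mathbf D_t$. This structure plays no role here. We write
$$\hat F_t(\omega,y,z)=f_t(\omega,y,\hat a_t^{1/2}(\omega)z)$$
and place the assumptions on the real-valued function $f$.

\medskip\noindent\textbf{(H1)} \emph{$f$ is $\mathcal F$-progressively measurable and continuous in $(y,z)$. There are $\beta\ge0$, $\gamma>0$ and an $\mathcal F$-progressively measurable process $\alpha\ge0$ such that}
$$|f_t(y,z)|\le\alpha_t+\beta|y|+\tfrac\gamma2|z|^2.$$
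\textbf{(H2)} \emph{For all $R,\eps>0$ there is a constant $C>0$ such that, whenever $|y|,|y'|\le R$,}
$$|f_t(y,z)-f_t(y',z')|\le(\eps+C|y-y'|)(1+\alpha_t+|z|^2)+C|z-z'|^2.$$
\textbf{(H3)} \emph{There are constants $\mu,\kappa\ge0$ such that}
$$|f_t(y,z)-f_t(y',z')|\le\mu|y-y'|+\Big(\mu\sqrt{1+\alpha_t}+\tfrac\kappa2(|z|+|z'|)\Big)|z-z'|.$$

The terminal value $\xi:\Omega\to\R$ is Borel. With $\Xi=|\xi|+\int_0^1\alpha_tdt$ and $\lambda_*=\gamma+2\kappa$, the integrability conditions are the following.

\medskip\noindent\textbf{(E1)} $\sup_{\PP\in\PH}\EE^\PP[e^{\gamma e^\beta\Xi}]<\infty$.

\smallskip\noindent\textbf{(E2)} $\sup_{\PP\in\PH}\EE^\PP[\exp(e^{\lambda e^\beta\Xi})]<\infty$ \emph{for some $\lambda>\lambda_*$.}

\begin{remark}
Condition (H2) is uniform continuity on the quadratic scale. It follows from (H3) by Young's inequality. It also holds for every continuous $f(y,z)$ which is $o(|z|^2)$ locally uniformly in $y$, for $g(y)|z|^2$ with $g$ bounded and continuous, and for sums of such generators. The assumptions of \cite{LIN} imply (H1) and (H3) with constant $\alpha$, and they make $\Xi$ q.s.\ bounded.
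\end{remark}

On the Wiener space we write $\xi^a=\xi(X^a)$ and $Y^a=Y(X^a)$, and likewise $f^a$, $\alpha^a$, $\Xi^a$. For the integrand of a solution we use the normalization $Z^a=a^{1/2}Z(X^a)$.

\subsection{The spaces and two estimates}
Let $Y^*=\sup_t|Y_t|$. We denote by $\mathbb D_H(\lambda)$ the set of $\mathcal G$-adapted c\`adl\`ag processes with
$$\sup_{\PP\in\PH}\EE^\PP[\exp(e^{\lambda Y^*})]<\infty,$$
and we put $\mathbb D_H(\lambda+)=\bigcup_{\lambda'>\lambda}\mathbb D_H(\lambda')$. The space $\mathbb H^2_H$ consists of the $\mathcal G$-progressively measurable $Z$ with $\sup_\PP\EE^\PP\int_0^1|\hat a_t^{1/2}Z_t|^2dt<\infty$.

The next two lemmas replace the BMO estimates of the bounded theory. For $\theta>0$ let
$$\varphi_\theta(x)=\theta^{-2}(e^{\theta|x|}-1-\theta|x|).$$
This function is $C^2$ and satisfies $\varphi_\theta''=1+\theta|\varphi_\theta'|$.

\begin{lemma}\label{energy}
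On a filtered probability space with a Brownian motion $W$, let $dY=g\,dt+ZdW-dK$, with $K$ c\`adl\`ag and non-decreasing. Let $\sigma\le\tau\le1$ be stopping times with $|Y|\le n$ on $[0,\tau)$, and let $h\ge0$ be progressively measurable.

(i) If $g\le h+\frac\theta2|Z|^2$ on $[\sigma,\tau)$, then
$$E_\sigma\int_\sigma^\tau|Z_s|^2ds\le C_\theta\, e^{2\theta n}\Big(1+E_\sigma\int_\sigma^\tau h_sds\Big).$$

(ii) If $K=0$ and $|g|\le h+\frac\theta2|Z|^2$ on $[\sigma,\tau)$, then $e^{2\theta n}$ can be replaced by $e^{\theta n}$.
\end{lemma}
\begin{proof}
After removing the jump of $K$ at $\tau$, we have $|Y_\tau|\le n$ on $\{\sigma<\tau\}$. Put $u=n-Y\in[0,2n]$ in case (i), and $u=Y$ in case (ii). By It\^o's formula, $d\varphi_\theta(u)$ dominates $(\frac12|Z|^2-|\varphi_\theta'(u)|h)dt$ up to a local martingale. Localize and take conditional expectations.
\end{proof}

We write $\mathcal E(b)$ for the stochastic exponential of $\int b\,dW$.

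\begin{lemma}\label{entropy}
Let $b$ be progressively measurable with $\int_0^1|b|^2ds<\infty$ a.s. Put $\sigma_j=\inf\{s:\int_0^s|b|^2du\ge j\}\wedge1$ and $dQ_j=\mathcal E(b)_{\sigma_j}dP$. Suppose that $E^{Q_j}\int_0^{\sigma_j}|b|^2ds\le2L$ for all $j$. Then $dQ=\mathcal E(b)_1dP$ is a probability measure, and for every event $O$ and $x>0$,
\begin{equation}\label{ent}
xQ(O)\le L+\log(1+e^xP(O)).
\end{equation}
\end{lemma}
\begin{proof}
The relative entropy of $Q_j$ with respect to $P$ is $\frac12E^{Q_j}\int_0^{\sigma_j}|b|^2ds\le L$. So the densities are uniformly integrable and $Q$ is a probability. Its relative entropy is at most $L$ by Fatou's lemma. Now apply the entropy inequality $E^Q[\eta]\le L+\log E[e^\eta]$ to $\eta=x\one_O$.
\end{proof}

\subsection{Formulation of quadratic 2BSDEs}
We consider
\begin{equation}\label{key}
Y_t=\xi+\int_t^1\hat F_s(Y_s,Z_s)ds-\int_t^1Z_sdB_s+K_1-K_t,\quad0\le t\le1,\quad\text{q.s.}
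\end{equation}

\begin{definition}
Let $Y$ be $\mathcal G$-adapted and c\`adl\`ag. Let $Z$ be $\mathcal G$-progressively measurable with $\int_0^1|\hat a^{1/2}Z|^2dt<\infty$ q.s. The pair $(Y,Z)$ is a solution of \eqref{key} if, under each $\PP\in\PH$, the equation holds with a non-decreasing process $K^\PP$ null at $0$, and if for all $t$ and $\PP$,
\begin{equation}\label{min}
\inf_{\PP'\in\PH(t^+,\PP)}\EE^{\PP'}\big[(K_1^{\PP'}-K_t^{\PP'})\wedge1\big]=0.
\end{equation}
\end{definition}

\begin{remark}\label{minrem}
The minimum condition of \cite{STZ2,LIN} is
\begin{equation}\label{minSTZ}
\essinf_{\PP'\in\PH(t^+,\PP)}\EE_t^{\PP'}[K_1^{\PP'}-K_t^{\PP'}]=0,\quad\PP\text{-a.s.}
\end{equation}
It implies \eqref{min}. Indeed, $\PH(t^+,\PP)$ is stable under $(\PP_1,\PP_2)\mapsto\PP_1(\cdot\cap O)+\PP_2(\cdot\cap O^c)$ for $O\in\mathcal F_t$. So the essential infimum is the limit of a decreasing sequence, and Jensen's inequality gives \eqref{min}. Conversely, \eqref{min} implies \eqref{minSTZ} if $\sup_\PP\EE^\PP[(K_1^\PP)^p]<\infty$ for some $p>1$. We use \eqref{min} because it requires no integrability of $K$. Condition \eqref{minSTZ} is recovered in Theorem \ref{exist}(ii).
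\end{remark}

We next single out one solution of the BSDE under each measure. For a continuous function $g\ge0$ of $(y,z)$, let
$$g_{[n]}(y,z)=\inf_{(y',z')\in\mathbb Q^{1+d}}\{g(y',z')\wedge n+n|y-y'|+n|z-z'|\}.$$
Put $f^{n,k}=(f^+)_{[n]}-(f^-)_{[k]}$ and $\xi^{n,k}=\xi^+\wedge n-\xi^-\wedge k$. These data are bounded, non-decreasing in $n$ and non-increasing in $k$. Moreover $f^{n,k}$ is Lipschitz and $|f^{n,k}|\le|f|$. Let $y^{a,n,k}$ be the bounded solution of \eqref{bsde0} with these data evaluated along $X^a$. The comparison theorem for Lipschitz BSDEs allows us to define
\begin{equation}\label{canon}
y^a=\lim_{k\to\infty}\lim_{n\to\infty}y^{a,n,k}.
\end{equation}
The following lemma is essentially contained in \cite{KO,BH1,BH2}. We include the proof because we need this particular approximation.

\begin{lemma}\label{bsde}
Under (H1) and (E1), $y^a$ is continuous, and there is $z^a$ such that $(y^a,z^a)$ solves \eqref{bsde0} with data $(\xi^a,f^a)$. Moreover,
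\begin{equation}\label{apriori}
\exp\Big(\gamma|y_t^a|+\gamma\int_0^t\alpha^a_sds\Big)\le E_t\big[e^{\gamma e^\beta\Xi^a}\big].
\end{equation}
\end{lemma}
\begin{proof}
We omit $a$. By Tanaka's formula and (H1), $\exp(\gamma e^{\beta t}|y_t^{n,k}|+\gamma\int_0^te^{\beta s}\alpha_sds)$ is a local submartingale. It is dominated by a multiple of $e^{\gamma e^\beta\Xi}$. This gives \eqref{apriori} for $y^{n,k}$, and hence for the limits.

Let $\tau$ be the first time at which the right side of \eqref{apriori} reaches a large level $j$, with $\tau=1$ if there is none. Almost surely $\tau=1$ for large $j$, so it suffices to pass to the limit on $[0,\tau]$. Both limits in \eqref{canon} are then of the following type. The $y^n$ are monotone and uniformly bounded. The generators $g^n$ converge locally uniformly to a continuous $g$, by Dini's theorem. Finally $|g^n(y^n,z^n)|\le h+\frac\gamma2|z^n|^2$, with $\int_0^\tau h\,ds$ bounded.

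By Lemma \ref{energy}, a subsequence of $(z^n)$ has a weak limit $z$ in $L^2$. With $c=3\gamma$,
$$|g^m(y^m,z^m)-g^n(y^n,z^n)|\le2h+c(|z^m-z^n|^2+|z^n-z|^2+|z|^2).$$
Put $\varphi=\varphi_{4c}$ and $u=y^m-y^n$. It\^o's formula gives
$$E\int_0^\tau\big(\tfrac12+c|\varphi'(u)|\big)|z^m-z^n|^2ds\le E\varphi(u_\tau)+E\int_0^\tau|\varphi'(u)|(2h+c|z^n-z|^2+c|z|^2)ds.$$
Let $m\to\infty$ along the subsequence, and put $y=\lim y^n$. By weak lower semicontinuity,
$$\tfrac12E\int_0^\tau|z-z^n|^2ds\le E\varphi(y_\tau-y_\tau^n)+E\int_0^\tau|\varphi'(y-y^n)|(2h+c|z|^2)ds.$$
Thus $z^n\to z$ in $L^2$, and $g^n(y^n,z^n)\to g(y,z)$ in $L^1$. So $y^n$ converges uniformly in probability, and the equation passes to the limit.
\end{proof}
For $\PP=\PP^a$, we denote by $y_t^\PP$ an $\mathcal F_t$-measurable variable with $y_t^\PP(X^a)=y_t^a$ a.s.

\section{Representation and uniqueness of solutions}
\subsection{Representation theorem}
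\begin{theorem}\label{rep}
Assume (H1), (H3) and (E2). If $(Y,Z)$ solves \eqref{key} and $Y\in\mathbb D_H(\lambda_*+)$, then for all $t$ and $\PP\in\PH$,
\begin{equation}\label{repr}
Y_t=\esssup_{\PP'\in\PH(t^+,\PP)}y_t^{\PP'},\quad\PP\text{-a.s.}
\end{equation}
In particular, there is at most one such solution.
\end{theorem}
\begin{proof}
Choose $\lambda_*<\theta<\lambda$ such that (E2) holds with $\lambda$ and $Y\in\mathbb D_H(\lambda)$. Fix $t<1$ and $a\in\mathcal A$, and omit the superscript $a$. The constants $C$ and $M$ below do not depend on $a$, $n$ or $j$.

\emph{Step 1: linearization.} With $\inf\emptyset=\infty$, put
$$\rho_n=\inf\Big\{s\in[0,1]:|Y_s|\vee|y_s|\vee\int_0^s\alpha_udu\ge n\Big\},\qquad\tau=\rho_n\wedge1.$$
The function $x\mapsto\exp(x^{\lambda/\gamma})$ is convex, so \eqref{apriori} gives $\exp(e^{\lambda|y_s|})\le E_s[\exp(e^{\lambda e^\beta\Xi})]$. By the inequalities of Doob and Markov,
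\begin{equation}\label{tail}
P(\rho_n\le1)\le M\exp(-e^{\lambda n}).
\end{equation}
Take $n$ so large that the right side is less than $1$. Then $\rho_n>0$ a.s., by the zero-one law.

Let $\delta=Y-y$ and $\zeta=Z-z$. By (H3), on $(t,\tau]$ we can write $f(Y,Z)-f(y,z)=\ell\delta+b\cdot\zeta$ with
\begin{equation}\label{b}
|\ell|\le\mu,\qquad|b|\le\mu\sqrt{1+\alpha}+\kappa|z|+\tfrac\kappa2|\zeta|.
\end{equation}
Set $\ell=0$ and $b=0$ outside $(t,\tau]$, and let $\Gamma=\exp(\int_0^\cdot\ell\,ds)$. Put $\Theta=\Gamma\delta$ on $[0,\rho_n)$, and $\Theta=\Theta_{\rho_n-}$ from $\rho_n$ on. Then $|\Theta|\le c_n:=2ne^\mu$, and $\Theta_1=0$ on $\{\rho_n=\infty\}$. For $s\ge t$ we have $\Theta_s=\Theta_t+N_s-A_s$, where
$$N_s=\int_t^s\one_{\{u\le\tau\}}\Gamma_u\zeta_u(dW_u-b_udu),\qquad A_s=\int_{(t,s]}\one_{\{u<\rho_n\}}\Gamma_udK_u.$$

\emph{Step 2: the entropy bound.} Let $\sigma_j$ and $Q_j$ be as in Lemma \ref{entropy}. Under $Q_j$, the process $N$ stopped at $\sigma_j$ is a local martingale. Localizing gives $E^{Q_j}A_{\sigma_j}\le2c_n$. It\^o's formula for $\Theta^2$ and the bound $A\le2c_n+|N|$ then give
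\begin{equation}\label{NA}
E^{Q_j}\langle N\rangle_{\sigma_j}\le5c_n^2,\qquad E^{Q_j}A_{\sigma_j}^2\le18c_n^2.
\end{equation}
In particular $E^{Q_j}\int_{t\wedge\tau}^{\sigma_j\wedge\tau}|\zeta|^2ds\le Cn^2$.

On this interval, the drift of $y$ under $Q_j$ is $-f(y,z)+b\cdot z$. Since $\theta>\gamma+2\kappa$, it follows from (H1), \eqref{b} and Young's inequality that
$$|-f(y,z)+b\cdot z|\le\tfrac\theta2|z|^2+C(n+\alpha+|\zeta|^2).$$
Lemma \ref{energy}(ii) yields $E^{Q_j}\int_{t\wedge\tau}^{\sigma_j\wedge\tau}|z|^2ds\le Cn^2e^{\theta n}$. By \eqref{b}, Lemma \ref{entropy} applies with $L=Cn^2e^{\theta n}$. The resulting measure $Q$ agrees with $P$ on $\mathcal W_t$. The argument for \eqref{NA} now applies under $Q$ on all of $[t,1]$, and so
$$\Theta_t=E_t^Q[\Theta_1+A_1].$$
By \eqref{tail}, and \eqref{ent} with $x=e^{\lambda n}$,
$$E^Q|\Theta_1|\le c_nQ(\rho_n\le1)\le Cn^3e^{-(\lambda-\theta)n}.$$

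\emph{Step 3: conclusion.} We have $\Theta_t=\delta_t$ on $\{\rho_n=\infty\}$. So there are numbers $\eps_n\to0$, independent of $a$, such that for every $\eta>0$,
$$E[\delta_t^-\wedge1]\le\eps_n,\qquad E[\delta_t^+\wedge1]\le\eps_n+e^\mu\eta+Cn\,Q(K_1-K_t>\eta)^{1/2}.$$
The first inequality shows that $Y_t^a\ge y_t^a$ for every $a$.

Given $\PP$, use \eqref{min} to choose $\PP^{a_i}\in\PH(t^+,\PP)$ with $K_1^{a_i}-K_t^{a_i}\to0$ in probability. For fixed $n$, the constant $L$ does not depend on $i$. Letting $i\to\infty$ and then $x\to\infty$ in \eqref{ent}, we see that the last term of the second inequality tends to $0$ along $(a_i)$. Since $\eta$ and $n$ are arbitrary, $Y_t^{a_i}-y_t^{a_i}\to0$ in probability.

For $\PP'\in\PH(t^+,\PP)$, the variable $Y_t-y_t^{\PP'}$ has the same law under $\PP$ and $\PP'$. This proves \eqref{repr}. Hence $Y$ is unique, and so is $Z$, because $d[Y,B]=\hat aZ\,dt$.
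\end{proof}

\begin{remark}
The limit \eqref{canon} is non-decreasing in $(\xi,f)$. So \eqref{repr} also gives a comparison principle for the solutions in Theorem \ref{rep}.
\end{remark}

\subsection{Sharpness of the threshold}
Take $d=1$ and $\mathbf D_t=\{1\}$. Then \eqref{min} forces $K=0$, and \eqref{key} is the BSDE \eqref{bsde0}. The relevant range is $\gamma\le\kappa$: for constant $\alpha$, (H3) allows one to replace $\gamma$ by any number larger than $\kappa$, at the cost of increasing $\alpha$.

\begin{theorem}\label{counter}
Let $0<\gamma\le\kappa$ and $0<\lambda<\gamma+2\kappa$. There are a function $f\in C^1(\R)$ with
$$|f(z)|\le\tfrac\gamma2z^2,\qquad|f'(z)|\le\kappa|z|,$$
and a terminal value $\xi$, such that \eqref{bsde0} has a continuum of solutions with $E[\exp(e^{\lambda Y^*})]<\infty$ and $E\int_0^1Z_t^2dt<\infty$.
\end{theorem}
\noindent Such an $f$ satisfies (H1) and (H3) with $\alpha=\beta=\mu=0$, and $E[\exp(e^{\lambda|\xi|})]<\infty$.

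\begin{proof}
Choose $\gamma'\in(0,\gamma)$, $\kappa'\in(0,\kappa)$, $p>1$ and $\theta$ with $p\lambda<\theta<\gamma'+2\kappa'$.

\emph{Step 1: the generator.} For small $r>0$, let $\chi:\R\to[0,1]$ be smooth, equal to $1$ near $0$ and supported in $[-r,r]$, with $|u\chi'(u)|\le r$. Such a function exists because $\int_{0+}du/u=\infty$. On $[\frac34,\frac32]$ put
$$h(x)=(1-\chi(x-1))\tfrac{\gamma'}2x^2+\chi(x-1)\big(\tfrac{\gamma'}2-\kappa'(x-1)\big).$$
For $|x-1|\ge r$ we have $h(x)=\frac{\gamma'}2x^2$. For $|x-1|\le r$ we have $h=\frac{\gamma'}2+O(r)$ and $|h'|\le\gamma'\vee\kappa'+O(r)$. So for small $r$, $|h(x)|\le\frac\gamma2x^2$ and $|h'(x)|\le\kappa x$. Define $f(0)=0$ and
$$f(z)=\operatorname{sgn}(z)\,4^kh(2^{-k}|z|)\quad\text{if }2^{-k}|z|\in[\tfrac34,\tfrac32],\ k\in\mathbb Z.$$
Then $f$ is $C^1$ and satisfies the required bounds. Moreover, for some $\eta>0$,
\begin{equation}\label{affine}
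f(2^k(\iota+u))=4^k\big(\iota\tfrac{\gamma'}2-\kappa'u\big)\quad\text{for }\iota=\pm1,\ |u|\le\eta,\ k\in\mathbb Z.
\end{equation}

\emph{Step 2: a construction on $[0,\infty)$.} Let $w$ be a Brownian motion and $\tilde w_s=w_s+\kappa's$. Put $c=\frac{\gamma'}2+\kappa'$, so that $c>\frac\theta2$. Define a continuous process $U$ and a sign $\iota$ by $U_0=0$, $\iota_0=1$ and
$$dU=\iota\big(dw-\tfrac{\gamma'}2ds\big)=\iota(d\tilde w-c\,ds),$$
where $\iota$ changes sign each time $R:=\iota U$ reaches $-1$. Between two changes, $w_s-\frac{\gamma'}2s$ decreases by $2$, so the changes do not accumulate. We have $R\ge-1$ and
$$d\cosh(\theta U)=\theta\sinh(\theta R)d\tilde w+\big(\tfrac{\theta^2}2\cosh(\theta R)-c\theta\sinh(\theta R)\big)ds.$$
Since $c>\frac\theta2$ and $R\ge-1$, the last bracket is at most a constant $C_0>0$. Therefore
$$(1+s)^{-p}\cosh(\theta U_s)\le1+\frac{C_0}{p-1}+M_s,\qquad M_s:=\int_0^s(1+u)^{-p}\theta\sinh(\theta R_u)d\tilde w_u.$$

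Let $L_s=\exp(\kappa'w_s+\frac12\kappa'^2s)$, so that $dL=\kappa'L\,d\tilde w$. Put
$$\Delta=2-M-L,\qquad T=\inf\{s:\Delta_s=0\}.$$
Then $\Delta_0=1$ and $d\Delta=\psi\,d\tilde w$, with $\psi_s=-(1+s)^{-p}\theta\sinh(\theta R_s)-\kappa'L_s$. For $s\le T$,
\begin{equation}\label{three}
(1+s)^{-p}\cosh(\theta U_s)+L_s+\Delta_s\le C_1:=3+\frac{C_0}{p-1},
\end{equation}
and all three terms on the left are non-negative. So $\Delta$ and $\psi$ are bounded up to $T$. Also
\begin{equation}\label{Ttail}
P(T>s)\le P(L_s\le C_1)\le\sqrt{C_1}\,E[L_s^{-1/2}]=\sqrt{C_1}\,e^{-\kappa'^2s/8}.
\end{equation}

\emph{Step 3: the solutions.} We compress $[0,\infty)$ into $[0,1)$, a device also used by Frei and dos Reis \cite{FR}. Let $\sigma_t=2^k$ on $[1-2^{-k},1-2^{-k-1})$ for $k\ge0$. Then $s(t)=\int_0^t\sigma_u^2du$ tends to $\infty$ as $t\to1$. Apply Step 2 to the Brownian motion defined by $w_{s(t)}=\int_0^t\sigma\,dW$. For $\eps\ge0$ so small that $\eps|\psi|\le\eta$ up to $T$, put
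$$Y_t^\eps=(U+\eps\Delta)_{s(t)\wedge T},\qquad Z_t^\eps=\sigma_t\,(\iota+\eps\psi)_{s(t)}\one_{\{s(t)<T\}}.$$
By \eqref{affine}, on $\{s(t)<T\}$,
$$dY^\eps=Z^\eps dW-\sigma^2\big(\iota\tfrac{\gamma'}2-\kappa'\eps\psi\big)dt=Z^\eps dW-f(Z^\eps)dt.$$
Afterwards both sides vanish. Since $T<\infty$ and $\Delta_T=0$, the terminal value $\xi:=U_T$ does not depend on $\eps$. On the other hand $Y_0^\eps=\eps$.

Finally, $\int_0^1|Z^\eps|^2dt\le CT$, and \eqref{three} gives $e^{\lambda(Y^\eps)^*}\le C(1+T)^{p\lambda/\theta}$. Since $p\lambda<\theta$, the required integrability follows from \eqref{Ttail}.
\end{proof}

\section{Existence of solutions}
\noindent Throughout this section we assume (H1), (H2) and (E1).

\subsection{The value process}
\begin{lemma}\label{select}
Fix $t\in[0,1]$. Let either $u^a=y_t^a$ for all $a$, or $u^a=E_t[\chi(X^a)]$ for all $a$, where $\chi\ge0$ is Borel. There is a universally measurable $\bar u:\Omega\to[-\infty,\infty]$, depending only on the path up to $t$, such that for every $a\in\mathcal A$:

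(a) $u^a\le\bar u(X^a)$ a.s.;

(b) there are controls $a_j$, equal to $a$ on $[0,t]$, with $u^{a_j}\to\bar u(X^a)$ in probability;

(c) if $a'=a$ on $[0,t]$ and on $[t,1]\times O$, where $O\in\mathcal W_t$, then $u^{a'}=u^a$ a.s.\ on $O$.
\end{lemma}
\begin{proof}
The case $t=1$ is trivial, so let $t<1$. Let $\mathcal A^t$ be the set of controls on $[t,1]$ that are progressively measurable for the filtration of $W-W_t$. By \eqref{control}, it is a Borel subset of the separable Hilbert space of square integrable processes for this filtration. For $\omega\in\Omega$ and $\tilde a\in\mathcal A^t$, put
$$X_s^{\omega,\tilde a}=\omega_{s\wedge t}+\int_t^{s\vee t}\tilde a_u^{1/2}dW_u.$$

For $a\in\mathcal A$, let $a^w$ be obtained by freezing the path of $W$ on $[0,t]$ at $w$. By Fubini's theorem, $a^w\in\mathcal A^t$ for a.e.\ $w$. Freezing commutes with It\^o integration on $[t,1]$ for a.e.\ $w$: this is clear for elementary integrands and extends by $L^2$ approximation. We claim that there is a Borel function $v$ on $\Omega\times\mathcal A^t$, depending on $\omega$ only through $\omega_{\cdot\wedge t}$, such that
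\begin{equation}\label{freeze}
u^a(w)=v(X^a(w),a^w)\quad\text{for $P$-a.e.\ }w,\text{ for every }a\in\mathcal A.
\end{equation}

For conditional expectations, take $v(\omega,\tilde a)=E[\chi(X^{\omega,\tilde a})]$. This is continuous when $\chi$ is bounded and continuous, hence Borel in general.

For $y^a_t$, let $v^{n,k}(\omega,\tilde a)$ be the initial value of the Lipschitz BSDE on $[t,1]$ with data $(\xi^{n,k},f^{n,k})$ evaluated along $X^{\omega,\tilde a}$. For a bounded Borel function $g$, consider the map
$$(\omega,\tilde a,y,z)\mapsto g(\cdot,X^{\omega,\tilde a},y_\cdot,z_\cdot)\in L^2(ds\times P),$$
where $y$ and $z$ range over $L^2(ds\times P)$. It is continuous when $g$ is continuous, hence Borel in general by the monotone class theorem. The same applies to the terminal value. The other operations in a Picard step are bounded linear maps. So all Picard iterates are Borel in $(\omega,\tilde a)$, and so is $v^{n,k}$. Freezing the equation of $y^{a,n,k}$ and using uniqueness for Lipschitz BSDEs gives \eqref{freeze} for $y_t^{a,n,k}$ and $v^{n,k}$. Then $v=\lim_k\lim_nv^{n,k}$ proves the claim.

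Put $\bar u(\omega)=\sup_{\tilde a}v(\omega,\tilde a)$. Then (a) and (c) follow from \eqref{freeze}. The supremum of a bounded Borel function over a Borel space is universally measurable, and it has universally measurable $\eps$-optimal selectors (Propositions 7.47 and 7.50 in \cite{BS}). Apply this to $\arctan v$. After modification on a null set for the law of $X^a_{\cdot\wedge t}$, the selector $\tilde a(\cdot)$ is Borel.

Let $O_m\in\mathcal W_t$ be the event that $\tilde a(X^a_{\cdot\wedge t})$ satisfies \eqref{control} with the constant $m$. Then $P(O_m)\to1$. By separability, $\tilde a(X^a_{\cdot\wedge t})$ has a jointly measurable version, which is a progressively measurable process on $[t,1]$. Use it on $(t,1]\times O_m$, and use $a$ elsewhere. This defines $a'\in\mathcal A$. By \eqref{freeze}, $\arctan u^{a'}\ge\arctan\bar u(X^a)-\eps$ on $O_m$. This proves (b).
\end{proof}

In what follows, $r$ denotes a dyadic number in $[0,1]$. Let $V_r$ be the function $\bar u$ associated with $(y_r^a)_a$, and let $V^a_r=V_r(X^a)$. Thus $V_1=\xi$. For a convex, strictly increasing $\Psi:\R_+\to\R_+$, put
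$$M_\Psi=\sup_{a\in\mathcal A}E\big[\Psi(e^{\gamma e^\beta\Xi^a})\big].$$

\begin{lemma}\label{bounds}
Let $a\in\mathcal A$.

(i) For $x>0$, we have $P(\sup_r|V_r^a|\ge x)\le M_\Psi/\Psi(e^{\gamma x})$.

(ii) There is a continuous adapted process $U\ge0$ with the following property. If $\tau>0$ is a stopping time and $a'=a$ on $[0,\tau]$, then $|y^{a'}|\le U$ on $[0,\tau]$. In particular, $|V_r^a|\le U_r$ for $r>0$.
\end{lemma}
\begin{proof}
Assume $M_\Psi<\infty$. Let $S_r$ be given by Lemma \ref{select} for $\chi=\Psi(e^{\gamma e^\beta\Xi})$, and take $a_j$ as in (b) at time $r$. Along a subsequence, Fatou's lemma gives $ES_r^a\le M_\Psi$ and, for dyadic $r'<r$,
$$E_{r'}[S_r^a]\le\liminf_jE_{r'}[\chi(X^{a_j})]\le S_{r'}^a.$$
So $S^a$ is a non-negative supermartingale on the dyadics. By \eqref{apriori} and Jensen's inequality, $\Psi(e^{\gamma|y_r^{a'}|})\le S_r^{a'}$ for every control $a'$. By (b), also $\Psi(e^{\gamma|V_r^a|})\le S_r^a$. The maximal inequality gives (i).

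Now take $\Psi(x)=x$. The right limits of $S^a$, with the value $S_1^a$ at time $1$, form a c\`adl\`ag supermartingale. It is dominated by the local martingale $N\ge1$ of its Doob--Meyer decomposition, and $N$ is continuous. On $\{r\le\tau\}$ we have $S_r^{a'}=S_r^a$. Hence $e^{\gamma|y^{a'}|}\le N$ on $[0,\tau)$, and on $[0,\tau]$ by continuity. Take $U=\gamma^{-1}\log N$.
\end{proof}

Fix $a$ and the corresponding $U$. Let $G=\int_0^\cdot(\alpha^a+\beta U)ds$. For $m>U_0$, let $\sigma_m=\inf\{t:U_t+G_t\ge m\}$. Almost surely $\sigma_m=\infty$ for large $m$. Put
$$J_t(x)=e^{\gamma(G_t-x)}\one_{\{t<\sigma_m\}}+e^{\gamma m}\one_{\{t\ge\sigma_m\}}.$$
Suppose that $a'=a$ on $[0,\tau]$, with $\tau>0$. By (H1) and It\^o's formula, $e^{\gamma(G-y^{a'})}$ is a local submartingale on $[0,\tau]$. It is at most $e^{\gamma m}$ up to $\sigma_m\wedge\tau$. Therefore
\begin{equation}\label{sub}
J_t(y_t^{a'})\text{ is a bounded submartingale on }[0,\tau].
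\end{equation}

We say that $a'$ \emph{extends $a$ beyond $\tau$} if $a'=a$ on $[0,(\tau+h)\wedge1]$ for some constant $h>0$.

\begin{proposition}\label{regular}
There are a $\mathcal G$-adapted c\`adl\`ag process $Y$ and a $\mathcal G$-progressively measurable process $Z$ with the following properties. Quasi-surely, $Y_1=\xi$ and $Y_t=\lim_{r\downarrow t,\,r>t}V_r$ for all $t<1$. For every $a$, we have $y^a\le Y^a$ and $\int_0^1|Z^a|^2ds<\infty$, and
$$K^a:=Y_0^a-Y^a-\int_0^\cdot f^a(Y^a,Z^a)ds+\int_0^\cdot Z^adW$$
has finite variation and non-negative jumps. If $a'$ extends $a$ beyond $\tau$, then $(Y^{a'},Z^{a'},K^{a'})=(Y^a,Z^a,K^a)$ on $[0,\tau]$.
\end{proposition}
\begin{proof}
Let $0<r'<r$, and choose $a_j$ by Lemma \ref{select}(b) for $V_r$. Since $J_{r'}$ is non-increasing, \eqref{sub} gives
$$J_{r'}(V_{r'}^a)\le J_{r'}(y_{r'}^{a_j})\le E_{r'}[J_r(y_r^{a_j})]\longrightarrow E_{r'}[J_r(V_r^a)].$$
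So $J_r(V_r^a)$, $r>0$, is a submartingale with values in $[e^{-\gamma m},e^{\gamma m}]$. Since $m$ and $a$ are arbitrary, $r\mapsto V_r$ is q.s.\ bounded and has one-sided limits everywhere. Define $Y$ as in the statement, and put $Y=0$ on the exceptional polar set. Then $y^a\le Y^a$ by Lemma \ref{select}(a) and the continuity of $y^a$.

The process $J_t(Y_t^a)$ is a c\`adl\`ag submartingale. Its martingale part is continuous, so its jumps are non-negative. On $[0,\sigma_m)$ we have $Y^a=G-\gamma^{-1}\log J(Y^a)$. Thus $Y^a$ is a semimartingale without positive jumps. By martingale representation, it is the sum of an It\^o integral and a process of finite variation.

Karandikar's pathwise integral \cite{KAR} gives one $\mathcal G$-adapted version of $[Y,B]$ valid under all $\PP\in\PH$. Put
$$Z_t=\hat a_t^{-1}\lim_nn\big([Y,B]_t-[Y,B]_{(t-1/n)^+}\big)$$
where the limit exists, and $Z_t=0$ elsewhere. Then $Z^a$ is the integrand of that It\^o integral.

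The last assertion holds for $Y$ by its definition. It holds for $Z$ and $K$ by uniqueness of the decomposition.
\end{proof}

\begin{lemma}\label{touch}
For every $a\in\mathcal A$ and every stopping time $\tau\le1$, there are controls $a_j$ extending $a$ beyond $\tau$ such that $y_\tau^{a_j}\to Y_\tau^a$ in probability.
\end{lemma}
\begin{proof}
Let $\tau_j=\big(2^{-j}(\lceil2^j\tau\rceil+1)\big)\wedge1$. Then $V^a_{\tau_j}\to Y_\tau^a$ a.s. For each of the finitely many values $r$ of $\tau_j$, choose a control by Lemma \ref{select}(b), and switch to it at time $r$ on $\{\tau_j=r\}$. By Lemma \ref{select}(c), this yields controls $a_j$, equal to $a$ on $[0,\tau_j]$, with $y_{\tau_j}^{a_j}-V_{\tau_j}^a\to0$ in probability.

We have $y_\tau^{a_j}\le Y_\tau^{a_j}=Y_\tau^a$. By \eqref{sub} and bounded convergence,
$$0\le E[J_\tau(y_\tau^{a_j})-J_\tau(Y_\tau^a)]\le E[J_{\tau_j}(y_{\tau_j}^{a_j})-J_\tau(Y_\tau^a)]\longrightarrow0.$$
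The first integrand is non-negative, so the convergence holds on $\{\tau<\sigma_m\}$. Let $m\to\infty$.
\end{proof}

\subsection{Existence result}
It remains to show that $K^a$ is non-decreasing and minimal. Neither proof uses a comparison theorem for $f$. Put
$$\Lambda^a=\int_0^\cdot(1+\alpha^a_s+|Z^a_s|^2)ds.$$

\begin{proposition}\label{increasing}
For every $a\in\mathcal A$, the process $K^a$ is non-decreasing.
\end{proposition}
\begin{proof}
We omit $a$. Let $\nu$ be the minimum of $1$, $\sigma_m$, and the first time at which $\Lambda$ plus the total variation of $K$ is at least $m$. On $[0,\nu]$ we have $|Y|\le U\le m$. So the jumps of $K$ are at most $2m$ there, and its variation is bounded. Fix $\eps>0$, take $C$ from (H2) with $R=m$, and put
$$\tilde K=\int_0^\cdot e^{C\Lambda}(dK+\eps\,d\Lambda).$$

Let $\sigma\le\tau\le\nu$ be stopping times, and take $a_j$ from Lemma \ref{touch} at $\tau$. On $[0,\tau]$ put $\delta=Y-y^{a_j}\in[0,2m]$, $\zeta=Z-z^{a_j}$ and $\Theta=e^{C\Lambda}\delta+\tilde K$. Then $\Theta$ is bounded and continuous, and
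$$d\Theta=e^{C\Lambda}\Big((\eps+C\delta)d\Lambda-\big(f(Y,Z)-f(y^{a_j},z^{a_j})\big)dt+\zeta\,dW\Big).$$
By (H2), the drift is at least $-Ce^{C\Lambda}|\zeta|^2\ge-C|e^{C\Lambda}\zeta|^2$. So $e^{2C\Theta}$ is a submartingale on $[0,\tau]$, and
$$E[e^{2C\tilde K_\sigma}]\le E[e^{2C\Theta_\sigma}]\le E[e^{2C\Theta_\tau}]\longrightarrow E[e^{2C\tilde K_\tau}]\quad(j\to\infty).$$

Thus $e^{2C\tilde K}$, stopped at $\nu$, is a submartingale of finite variation. Its martingale part is continuous and of finite variation, hence constant. So $K+\eps\Lambda$ is non-decreasing on $[0,\nu]$. Let $\eps\to0$, and note that almost surely $\nu=1$ for large $m$.
\end{proof}

For an integer $n\ge0$, let $\rho_n^a=\inf\{s\in[0,1]:|Y_s^a|\vee\int_0^s\alpha^a_udu\ge n\}$. By Lemma \ref{bounds}(i) and Markov's inequality,
\begin{equation}\label{rho}
P(\rho_n^a\le1)\le2M_\Psi/\Psi(e^{\gamma n}).
\end{equation}
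By Proposition \ref{increasing}, Lemma \ref{energy}(i) applies with $\theta=\gamma$ and $h=\alpha^a+\beta n$. For $n\ge1$ and stopping times $\sigma\le\rho_n^a\wedge1$, it gives
\begin{equation}\label{Zn}
E_\sigma\int_\sigma^{\rho_n^a\wedge1}|Z^a_s|^2ds\le Cne^{2\gamma n},
\end{equation}
with $C$ independent of $a$ and $n$.

\begin{proposition}\label{minimal}
The minimum condition \eqref{min} holds.
\end{proposition}
\begin{proof}
Fix $t<1$, $a\in\mathcal A$, $n\ge1$ and $\eps>0$. By \eqref{Zn},
$$L_n:=\sup_{a'\in\mathcal A}E\big[\Lambda^{a'}_{\rho_n^{a'}\wedge1}\big]<\infty.$$
Take $C$ from (H2) with $R=n+1$, and put $\eta=\min(1,\eps/C,1/(4C))$.

\emph{Step 1: successive choices of the control.} Let $a_0=a$ and $\tau_0=t$. Given $(a_i,\tau_i)$, use Lemma \ref{touch} to choose $a_{i+1}$, extending $a_i$ beyond $\tau_i$, such that $\delta^i:=Y^{a_{i+1}}-y^{a_{i+1}}\ge0$ satisfies
$$E[\delta^i_{\tau_i}\wedge\eta]\le\eps2^{-i-1}.$$
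Then put
$$\tau_{i+1}=\inf\{s\ge\tau_i:\delta_s^i\ge\eta\text{ or }s\ge\rho_n^{a_{i+1}}\}\wedge1.$$
For $N>i$, the control $a_N$ extends $a_{i+1}$ beyond $\tau_{i+1}$. So these two controls have the same $Y$, $Z$, $K$, $\alpha$ and $\Lambda$ on $[0,\tau_{i+1}]$. Fix $N$. From now on, these letters and $\rho_n$ refer to $a_N$.

\emph{Step 2: the estimate on one interval.} Work on $\{\tau_i<\tau_{i+1}\}$, and put $\zeta=Z-z^{a_{i+1}}$. Since $\delta^i$ has no positive jumps, $0\le\delta^i\le\eta$ on $[\tau_i,\tau_{i+1}]$. On $[\tau_i,\tau_{i+1})$ we have $|Y|\le n$ and $|y^{a_{i+1}}|\le n+1$. By (H2) and the choice of $\eta$,
$$|f(Y,Z)-f(y^{a_{i+1}},z^{a_{i+1}})|\le2\eps(1+\alpha+|Z|^2)+\frac{|\zeta|^2}{4\eta}.$$
Let $\phi(x)=x-x^2/(4\eta)$. On $[0,\eta]$ we have $\frac12\le\phi'\le1$ and $\frac12\phi''=-1/(4\eta)$. In It\^o's formula, the second order term therefore absorbs the term in $|\zeta|^2$. For $s\in[\tau_i,\tau_{i+1}]$ we obtain
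$$\phi(\delta_s^i)+\tfrac12(K_s-K_{\tau_i})\le\phi(\delta^i_{\tau_i})+2\eps(\Lambda_s-\Lambda_{\tau_i})+\int_{\tau_i}^s\phi'(\delta^i)\zeta\,dW.$$
Localize, apply Fatou's lemma, and use $x/2\le\phi(x)\le x$. This gives
\begin{equation}\label{step}
E[\delta^i_{\tau_{i+1}}\wedge\eta]+E[K_{\tau_{i+1}}-K_{\tau_i}]\le2E[\delta^i_{\tau_i}\wedge\eta]+4\eps E[\Lambda_{\tau_{i+1}}-\Lambda_{\tau_i}].
\end{equation}
Here we have added the event $\{\tau_i=\tau_{i+1}\}$, on which the inequality is trivial.

\emph{Step 3: summation.} We have $\tau_N\le t\vee(\rho_n\wedge1)$. On $\{\tau_N<\rho_n\wedge1\}$, we have $\delta^i_{\tau_{i+1}}\ge\eta$ for every $i<N$. Summing \eqref{step} over $i<N$ therefore gives
$$N\eta\,P(\tau_N<\rho_n\wedge1)+E[K_{\tau_N}-K_t]\le\eps(2+4L_n).$$
Consequently,
$$E[(K_1-K_t)\wedge1]\le E[K_{\tau_N}-K_t]+P(\tau_N<1)\le\eps(2+4L_n)\Big(1+\frac1{N\eta}\Big)+P(\rho_n\le1).$$
By \eqref{rho} with $\Psi(x)=x$, the last term is small for large $n$, uniformly in the control. Choose first $n$, then $\eps$, then $N\ge1/\eta$. Since $\PP^{a_N}\in\PH(t^+,\PP^a)$, this proves \eqref{min}.
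\end{proof}

\begin{theorem}\label{exist}
Assume (H1), (H2) and (E1).

(i) The 2BSDE \eqref{key} has a solution $(Y,Z)$ which satisfies \eqref{repr}. For every $\Psi$ as above and every $x>0$,
\begin{equation}\label{Ytail}
\sup_{\PP\in\PH}\PP(Y^*\ge x)\le M_\Psi/\Psi(e^{\gamma x}).
\end{equation}

(ii) If $\sup_\PP\EE^\PP[e^{q\gamma e^\beta\Xi}]<\infty$ for some $q>2$, then $Z\in\mathbb H^2_H$ and the minimum condition \eqref{minSTZ} holds.
\end{theorem}
\begin{proof}
Propositions \ref{regular}, \ref{increasing} and \ref{minimal} give the solution. Formula \eqref{repr} follows from $y^a\le Y^a$ and Lemma \ref{touch}. The bound \eqref{Ytail} follows from Lemma \ref{bounds}(i).

For (ii), let $1<p<q/2$ and $I_n=\int_0^{\rho_n^a\wedge1}|Z^a|^2ds$. By \eqref{Zn} and the energy inequality for BMO martingales \cite{KAZ}, $E[I_n^k]\le k!\,(Cne^{2\gamma n})^k$ for every integer $k$. Use H\"older's inequality, and \eqref{rho} with $\Psi(x)=x^q$, to get
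$$E\Big[\Big(\int_0^1|Z^a|^2ds\Big)^p\Big]\le\sum_{n\ge1}E\big[I_n^p\one_{\{\rho^a_{n-1}\le1\}}\big]\le C_k\sum_{n\ge1}n^pe^{2p\gamma n}e^{-q\gamma(n-1)(1-p/k)}.$$
For large $k$ the series converges, and the bound does not depend on $a$. By the definition of $K^a$, (H1), \eqref{Ytail} and the Burkholder--Davis--Gundy inequality, $\sup_aE[(K_1^a)^p]<\infty$. Now apply Remark \ref{minrem}.
\end{proof}

\begin{remark}
For $\beta=0$, the exponent in (E1) cannot be lowered, for the same reason as in \cite{BH1}. If $f=\frac\gamma2|z|^2$ and $\xi\ge0$, then $e^{\gamma Y}$ is a positive supermartingale for every solution. So $e^{\gamma\xi}$ must be integrable under each $\PP$.
\end{remark}

We can now state the wellposedness theorem.

\begin{theorem}\label{main}
Assume (H1), (H3) and (E2). Then the 2BSDE \eqref{key} has exactly one solution with $Y\in\mathbb D_H(\lambda_*+)$, where $\lambda_*=\gamma+2\kappa$. It satisfies $Z\in\mathbb H_H^2$, \eqref{minSTZ} and \eqref{repr}. If $\Xi$ is q.s.\ bounded, so is $Y$. For $0<\gamma\le\kappa$, the statement becomes false if $\lambda_*$ is replaced throughout by a smaller number.
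\end{theorem}
\begin{proof}
Conditions (H3) and (E2) imply all the assumptions of Theorem \ref{exist}. With $\Psi(x)=\exp(x^{\lambda/\gamma})$, the bound \eqref{Ytail} shows that $Y\in\mathbb D_H(\lambda')$ for every $\lambda'<\lambda$. Uniqueness is Theorem \ref{rep}. Boundedness follows from \eqref{apriori} and \eqref{repr}. The last assertion is Theorem \ref{counter}.
\end{proof}

\section{Application to finance}
\subsection{Statement of the problem}
We consider the robust exponential utility problem of Matoussi et al.\ \cite{MPZ} and Lin \cite{LIN}, now with an unbounded Borel liability $\xi$ and a measurable drift. Let $\mathbf D_t=\{a:\underline a\le a\le\overline a\}$ for positive definite matrices $\underline a\le\overline a$, and take $\hat a$ with values in this set. Let $b$ be bounded and $\mathcal F$-progressively measurable, let $\tilde C\subset\R^d$ be closed and non-empty, and let $c>0$.

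A strategy is a $\mathcal G$-progressively measurable, $\tilde C$-valued process $\pi$ with $\int_0^1|\pi|^2dt<\infty$ q.s. Its wealth is $\mathcal X^\pi=x+\int_0^\cdot\pi(dB+b\,dt)$. The problem is to find
$$\mathcal V(x)=\sup_{\pi\text{ admissible}}\ \inf_{\PP\in\PH}\EE^\PP\big[-e^{-c(\mathcal X_1^\pi-\xi)}\big].$$
With $\vartheta=\hat a^{-1/2}b$, the generator of Hu et al.\ \cite{HIM} is
\begin{equation}\label{gen}
f_t(z)=\min_{p\in\hat a_t^{1/2}\tilde C}\Big\{\frac c2|z-p|^2-p\cdot\vartheta_t\Big\}=\frac c2\operatorname{dist}^2\Big(z+\frac{\vartheta_t}c,\hat a_t^{1/2}\tilde C\Big)-z\cdot\vartheta_t-\frac{|\vartheta_t|^2}{2c}.
\end{equation}
In general it is neither convex nor concave. The distance is $1$-Lipschitz in $z$ and at most $|z|+C$. So (H1) holds with $\beta=0$, constant $\alpha$ and any $\gamma>c$, and (H3) holds with $\kappa=c$. We assume that
\begin{equation}\label{liab}
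\sup_{\PP\in\PH}\EE^\PP[\exp(e^{\lambda|\xi|})]<\infty\quad\text{for some }\lambda>3c.
\end{equation}
By Theorem \ref{main}, the 2BSDE has a unique solution $(Y,Z)$ with $Y\in\mathbb D_H(3c+)$. We call $\pi$ \emph{admissible} if $R^\pi=e^{-c(\mathcal X^\pi-Y)}$ is of class (D) under each $\PP\in\PH$. For bounded $\xi$, this is the uniform integrability condition of \cite{HIM,LIN}.

\subsection{Robust exponential utility maximization}
\begin{theorem}
Under \eqref{liab},
$$\mathcal V(x)=-e^{-c(x-v_0)},\qquad v_0:=\sup_{\PP\in\PH}\EE^\PP[Y_0].$$
Any strategy $\pi^*$ such that $\hat a^{1/2}\pi^*$ attains the minimum in \eqref{gen} at $z=\hat a^{1/2}Z$ is admissible and optimal.
\end{theorem}
\begin{proof}
Such a $\pi^*$ exists by measurable selection (Lemma 11 in \cite{HIM}). By \eqref{repr}, $v_0=\sup_ay_0^a$. Fix $a$ and omit it from the notation. For a strategy $\pi$, put $p=a^{1/2}\pi$. Then
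\begin{equation}\label{R}
R^\pi=e^{-c(x-Y_0)}\,\mathcal E(c(Z-p))\exp\Big(c\int_0^\cdot\Big(\frac c2|Z-p|^2-p\cdot\vartheta-f(Z)\Big)dt-cK\Big).
\end{equation}
The same formula with $(y,z,0)$ in place of $(Y,Z,K)$ shows that $e^{-c(\mathcal X^\pi-y)}$ is a local submartingale. It is dominated by $R^\pi$. For admissible $\pi$, this gives $E[e^{-c(\mathcal X_1^\pi-\xi)}]\ge e^{-c(x-y_0)}$. Taking the supremum over $a$, we get $\mathcal V(x)\le-e^{-c(x-v_0)}$.

For $\pi^*$ the integral in \eqref{R} vanishes. Hence $R^{\pi^*}\le e^{-c(x-v_0)}\mathcal E(q)$, with $q=c(Z-p^*)$. Both admissibility and optimality follow once we know that $E[\mathcal E(q)_1]=1$. We have $|q|\le c|Z|+C$ and
$$-f(Z)+q\cdot Z=\frac c2|Z|^2-\frac c2|p^*|^2+p^*\cdot\vartheta\le\frac c2|Z|^2+\frac{|\vartheta|^2}{2c}.$$
Let $\rho_n$ be the first time at which $|Y|\ge n$. By Lemma \ref{energy}(i) with $\theta=c$, Lemma \ref{entropy} applies to $q\one_{[0,\rho_n]}$ with $L=Ce^{2cn}$. Call the resulting probability $Q^n$. Since $P(\rho_n\le1)\le C\exp(-e^{3cn})$, inequality \eqref{ent} gives $Q^n(\rho_n\le1)\le Ce^{-cn}$. Hence
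$$E[\mathcal E(q)_1]\ge Q^n(\rho_n=\infty)\longrightarrow1.\qedhere$$
\end{proof}

\end{document}
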